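\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{proposition}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[teor]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathscr K}
\newcommand{\lr}{\leftrightarrows}

\begin{document}

\title{Graphs of contractions and the Kadec space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04, 46B28}
\maketitle

\begin{abstract}
Castillo and Moreno state that every Banach space with separable dual is $1$-complemented in a separable space of almost universal complemented disposition, and that such spaces with a $1$-FDD are mutually isometric and contain $1$-complemented copies of all spaces with a $1$-FDD. We observe that no nonzero space satisfies their formal definition. If the projections in that definition are only required to commute approximately on finite sets, then all three assertions hold, the first one for every separable space. We give a short proof based on graphs of contractions in $\ell_\infty$-sums.
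\end{abstract}

\section{Introduction}

This note concerns the isometric theory of the Kadec space \cite{kadec}, in which every separable Banach space with the Bounded Approximation Property has a complemented copy. Its purpose is to reach the existence, uniqueness and universality theorems of Castillo and Moreno \cite{cm} with very little machinery. The first of these needs a correction. We begin by recalling where they come from.\medskip

The model for the theory is the space of Gurariy \cite{gurariy}, a separable space into which isometric embeddings of finite dimensional spaces can always be extended almost isometrically. Lusky \cite{lusky} proved that it is unique up to isometry, building on the work of Lazar and Lindenstrauss \cite{ll}. An elementary back-and-forth proof was later found by Kubi\'s and Solecki \cite{ks}.\medskip

Complementably universal spaces were constructed by Pe\l czy\'nski \cite{pel}, Kadec \cite{kadec}, and Pe\l czy\'nski and Wojtaszczyk \cite{pw}, and are isomorphic to one another. Garbuli\'nska \cite{garb} joined the two topics. She built a version of these spaces with a monotone finite dimensional decomposition ($1$-FDD), and characterized it isometrically by an extension property, called (E), for $1$-complemented subspaces. Castillo and Moreno \cite{cm} asked in addition that the projections involved commute, and named the resulting notion \emph{almost universal complemented disposition} (a.u.c.d.). A version for $p$-Banach spaces appears in \cite{ccm}.\medskip

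This additional requirement is too strong. \emph{No nonzero Banach space satisfies Definition 2.1 of \cite{cm}} (Proposition \ref{empty}), so the existence theorem \cite[Theorem 4.1]{cm} is false as printed. We therefore change one clause: the projections will commute up to $\e$ on a prescribed finite set. Calling the new notion \emph{local a.u.c.d.}, we prove the following.
\begin{itemize}
\item Every separable Banach space, whether or not its dual is separable, is isometric to a $1$-complemented subspace of a separable space of local a.u.c.d. (Theorem \ref{existence}).
\item Any two spaces of local a.u.c.d. with a $1$-FDD are isometric, and the $1$-FDD cannot be omitted (Theorem \ref{unique} and Proposition \ref{many}).
\item Such a space contains isometric $1$-complemented copies of all spaces with a $1$-FDD, and isometric copies of all separable spaces (Corollary \ref{universal}).
\end{itemize}
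Uniqueness and universality are proved assuming only (E), so they include Theorems 5.4 and 2.4 of \cite{cm} in full. One might hope to keep commutativity up to $\e$ in operator norm. Proposition \ref{nonorm} shows that this is impossible for spaces with a $1$-FDD. We have not decided whether it is possible for other separable spaces.\medskip

Everything rests on one remark: if $T:A\to B$ is a contraction, then $a\mapsto(a,Ta)$ embeds $A$ isometrically as a $1$-complemented subspace of $A\oplus_\infty B$. The shortest earlier treatment that we know is \cite{garb}, where uniqueness and universality under (E) were first obtained. It uses push-outs with projections, a correction lemma for almost isometries, approximation by rational arrows, a Fra\"iss\'e sequence, and a separate induction for universality. Graphs replace the first four of these tools. Universality then follows from uniqueness, as it does for the Gurariy space. The approximation lemma and the ultrapowers of \cite{cm} are not needed either.

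The devices we use have precedents. Our construction is a vector valued form of the representing matrices of \cite{ll}, written in the manner of Bourgain and Delbaen \cite{bd}; see also \cite{zisi}. Approximate amalgamation in an $\ell_\infty$-sum is known from the study of Gurariy operator spaces \cite{lupini,pisier}. The back-and-forth scheme is that of \cite{ks,garb}.

\section{Almost universal complemented disposition}\label{defs}

Banach spaces are real, and a contraction is an operator of norm at most one. Three standard facts are recalled in the Appendix. An operator $f$ is a \emph{$(1+\e)$-isometry} if $(1+\e)^{-1}\|x\|\le\|fx\|\le(1+\e)\|x\|$ for all $x$. A \emph{pair} $(f,\overline f):A\lr B$ consists of contractions $f:A\to B$ and $\overline f:B\to A$, and its \emph{defect} is $\|\overline ff-1_A\|$. A \emph{double arrow} is a pair of defect zero; it amounts to an isometric embedding together with a contractive projection onto its range.

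An \emph{extension problem} in a nonzero space $E$ consists of two double arrows
$$(i,\overline i):F\lr G,\qquad (j,\overline j):F\lr E,$$
with $F$ and $G$ finite dimensional. Here is Definition 2.1 of \cite{cm}.

\begin{defn}\label{original}
A nonzero space $E$ is of \emph{a.u.c.d.} if, for every extension problem and every $\e>0$, there are a $(1+\e)$-isometry $J:G\to E$ and a contraction $\overline J:E\to G$ such that
\begin{equation}\label{inj}
\|\overline JJ-1_G\|\le\e,\qquad Ji=j,
\end{equation}
and $\overline i\,\overline J=\overline j$.
\end{defn}

\begin{proposition}\label{empty}
No space satisfies Definition \ref{original}.
\end{proposition}

\begin{proof}
Fix a unit vector $e\in E$. The set $\{x^*\in B_{E^*}:x^*(e)=1\}$ is a nonempty weak*-compact face of $B_{E^*}$. By the Krein--Milman theorem it contains an extreme point $x^*$ of $B_{E^*}$. Consider the problem
\begin{equation}\label{test}
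\begin{gathered}
F=\R,\qquad G=\ell_1^2,\qquad i(s)=(s,0),\qquad \overline i(s,t)=s,\\
j(s)=se,\qquad \overline j=x^*.
\end{gathered}
\end{equation}
A contraction $\overline J:E\to\ell_1^2$ with $\overline i\,\overline J=x^*$ has the form $(x^*,y^*)$, where $\|x^*\pm y^*\|\le1$. Hence $y^*=0$. So $\overline JJ(0,1)$ has second coordinate $0$, and $\|\overline JJ-1_G\|\ge1$ for every $J$.
\end{proof}

The same then applies to the stronger notions in Definitions 6.1 and 7.1 of \cite{cm}. We keep all of Definition \ref{original} except its last identity.

\begin{defn}\label{local}
A nonzero space $E$ is of \emph{local a.u.c.d.} if, for every extension problem, every $\e>0$ and every finite set $Z\subset E$, there are a $(1+\e)$-isometry $J:G\to E$ and a contraction $\overline J:E\to G$ that satisfy \eqref{inj} and
$$\|\overline i\,\overline Jz-\overline jz\|\le\e\qquad(z\in Z).$$
\end{defn}

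For small $\e$, the operator $J(\overline JJ)^{-1}\overline J$ is a projection onto $J(G)$ of norm close to one. Thus these spaces have the property described in words in the introduction of \cite{cm}. Dividing $J$ by $1+\e$ shows that they also have Garbuli\'nska's property, which in the language of pairs reads:
\begin{itemize}
\item[(E)] For every extension problem and every $\e>0$ there is a pair $(J,\overline J):G\lr E$ of defect at most $\e$ with $\|Ji-j\|\le\e$.
\end{itemize}

Finally, by a \emph{skeleton} we mean a sequence of finite rank contractive projections that have increasing ranges and converge pointwise to the identity. A space has a skeleton if and only if it has a $1$-FDD (see \ref{appskel}).

\section{Construction of separable spaces of local almost universal complemented disposition}

The space will consist of bounded sequences in which almost every coordinate is a prescribed function of the earlier ones. Altering a single coordinate will solve any extension problem.

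\begin{teor}\label{existence}
Every separable Banach space $X$ is isometric to a $1$-complemented subspace of a separable space $\K(X)$ of local a.u.c.d. If $X$ has a skeleton, then so has $\K(X)$.
\end{teor}

\begin{proof}
$i)$ \emph{The space.} Let $\mathfrak H$ be the countable dense family of finite dimensional spaces of \ref{appdense}. For $m\ge0$ let $N_m$ be the set of positive odd multiples of $2^m$. These sets partition the positive integers, and every element of $N_m$ is larger than $m$.

Put $G_0=X$. At step $m=0,1,2,\dots$ we choose the spaces $G_n\in\mathfrak H$ for $n\in N_m$. When this step begins, $G_0,\dots,G_m$ are already known, and
$$D_m=G_0\oplus_\infty\dots\oplus_\infty G_m$$
is separable. By \ref{appsep}, we can choose these spaces together with contractions $T_n:D_m\to G_n$, $n\in N_m$, so that the following holds.
\begin{itemize}
\item[(D)] For every $H\in\mathfrak H$, each contraction $D_m\to H$ can be approximated uniformly on compact sets by operators $T_n$ with $n\in N_m$ and $G_n=H$.
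\end{itemize}

Let $E_k$ be the space of sequences $x\in\prod_{n\ge0}G_n$ such that
\begin{equation}\label{rule}
x_n=T_n(x_0,\dots,x_m)\qquad\text{whenever } n>k \text{ and } n\in N_m.
\end{equation}
The coordinates $x_0,\dots,x_k$ are arbitrary and determine all the others. Since the $T_n$ are contractions, $\sup_n\|x_n\|=\max_{n\le k}\|x_n\|$. Hence $E_0\subset E_1\subset\cdots$ are subspaces of the $\ell_\infty$-sum of the $G_n$, and $E_k$ is isometric to $D_k$. Let $E=\K(X)$ be the closure of their union, a separable space.

For $x\in E$, let $P_kx$ be the element of $E_k$ with initial coordinates $x_0,\dots,x_k$. Then $P_k$ is a contractive projection onto $E_k$, and so $P_k\to1_E$ uniformly on compact sets. In particular, $E_0$ is a $1$-complemented isometric copy of $X$.\medskip

$ii)$ \emph{Extension.} Fix an extension problem in $E$, a finite set $Z\subset E$ and $\delta>0$. Take $H\in\mathfrak H$ and a pair $(\alpha,\overline\alpha):G\lr H$ of defect at most $\delta$. Consider the contraction $S=\alpha i\overline j:E\to H$ and the compact set $C=Z\cup j(B_F)$.

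Choose $m$ so that $\|P_kx-x\|\le\delta$ for all $x\in C$ and $k\ge m$. Apply (D) to the restriction of $S$ to $E_m\cong D_m$. In view of \eqref{rule}, this gives $n\in N_m$ with $G_n=H$ and $\|(P_mx)_n-SP_mx\|\le\delta$ for $x\in C$. Therefore
\begin{equation}\label{coord}
\|x_n-Sx\|\le3\delta\qquad(x\in C).
\end{equation}

Define $\overline Jx=\overline\alpha x_n$. For $g\in G$, let $J_0g$ be the element of $E_n$ with initial coordinates
$$\big((j\overline ig)_0,\ \dots,\ (j\overline ig)_{n-1},\ \alpha g\big).$$
Both maps are contractions, and $\overline JJ_0=\overline\alpha\alpha$. For $z\in Z$, \eqref{coord} gives
$$\|\overline i\,\overline Jz-\overline jz\|\le\|\overline i\,\overline\alpha(z_n-Sz)\|+\|\overline i(\overline\alpha\alpha-1_G)i\overline jz\|\le3\delta+\delta\|z\|.$$

Now let $f\in B_F$ and $x=jf$. The elements $J_0if$ and $P_nx$ of $E_n$ have the same coordinates below $n$, and their $n$th coordinates are $\alpha if=Sx$ and $x_n$. By \eqref{coord} they are at distance at most $3\delta$. Hence $\|J_0i-j\|\le4\delta$. The operator
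$$J=J_0+(j-J_0i)\overline i$$
thus satisfies $Ji=j$ and $\|J-J_0\|\le4\delta$. It follows that $\|\overline JJ-1_G\|\le5\delta$ and
$$(1-5\delta)\|g\|\le\|\overline JJg\|\le\|Jg\|\le(1+4\delta)\|g\|.$$
For small $\delta$, this is what Definition \ref{local} requires.\medskip

$iii)$ \emph{Skeleton.} Let $(Q_k)$ be a skeleton of $X$, and let $R_kx$ be the element of $E_k$ with initial coordinates $Q_kx_0,x_1,\dots,x_k$. Then $R_k$ is a contractive projection onto $\{x\in E_k:x_0\in Q_kX\}$. These subspaces are finite dimensional and increase with $k$. Moreover, $\|R_kx-P_kx\|=\|Q_kx_0-x_0\|\to0$. So $(R_k)$ is a skeleton of $E$.
\end{proof}

When $X^*$ is separable, (D) can be arranged for the operator norm. For any prescribed $k$, step $ii)$ with $m\ge k$ then also yields $\|(\overline i\,\overline J-\overline j)_{|E_k}\|\le2\delta$. This is the kind of estimate reached in the proof of \cite[Theorem 4.1]{cm} just before its final step.

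That step, like \cite[Lemma 9.5]{cm}, replaces the operators $\overline J$ by a pointwise limit, which need not be an approximate left inverse of any $J$. In our construction, for instance, the operators $\overline J$ approach $i\overline j$ pointwise, and $i\overline j$ has rank only $\dim F$.

\section{Uniqueness}

A pair of small defect can be approximately inverted by looking at its two graphs.

\begin{lema}\label{graphs}
Let $U$ have property {\rm(E)}, and let $A\subset U$ be finite dimensional and $1$-complemented. Let $(u,\overline u):A\lr B$ be a pair of defect less than $\e$, with $B$ finite dimensional. For every $\delta>0$ there is a pair $(v,\overline v):B\lr U$ of defect less than $\delta$ such that $\|vu-1_A\|<\e$.
\end{lema}

\begin{proof}
Let $G=A\oplus_\infty B$. The maps $i(a)=(a,ua)$ and $h(b)=(\overline ub,b)$, together with the coordinate projections, form double arrows $(i,\overline i):A\lr G$ and $(h,\overline h):B\lr G$. Since $(hu-i)a=(\overline uua-a,0)$, we have $\|hu-i\|<\e$.

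Given $\eta>0$, property (E) provides a pair $(J,\overline J):G\lr U$ of defect at most $\eta$ with $\|Ji-1_A\|\le\eta$. Put $v=Jh$ and $\overline v=\overline h\,\overline J$. Then
$$\|\overline vv-1_B\|=\|\overline h(\overline JJ-1_G)h\|\le\eta,\qquad\|vu-1_A\|\le\|hu-i\|+\eta,$$
and it suffices to take $\eta$ small.
\end{proof}

\begin{teor}\label{unique}
Let $U$ and $V$ have skeletons and property {\rm(E)}. Let $\imath:A\to B$ be a surjective isometry between finite dimensional $1$-complemented subspaces $A\subset U$ and $B\subset V$. For every $\e>0$ there is a surjective isometry $\tau:U\to V$ with $\|\tau_{|A}-\imath\|\le\e$. In particular, $U$ and $V$ are isometric.
\end{teor}

\begin{proof}
Suppose that $(v,\overline v):Y\lr W$ is a pair, $Y$ is finite dimensional and $(R_k)$ is a skeleton of $W$. Then $(R_kv,\overline v_{|R_kW})$ is a pair $Y\lr R_kW$, and $R_kv\to v$ in norm. For large $k$, this \emph{truncation} preserves the strict inequalities considered below.

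Put $\e_n=2^{-n-2}\e$ and $r_n=\sum_{k\ge n}\e_k$. We construct finite dimensional $1$-complemented subspaces $A_0=A,A_1,A_2,\dots$, lying alternately in $U$ and in $V$, and pairs $(u_n,\overline u_n):A_n\lr A_{n+1}$ of defect less than $\e_n$, such that
$$\|u_0-\imath\|<\e_0,\qquad\|u_{n+1}u_n-1_{A_n}\|<\e_n.$$
To start, truncate the double arrow $(\imath,\imath^{-1}Q):A\lr V$, where $Q$ is a contractive projection onto $B$. Given $(u_n,\overline u_n)$, apply Lemma \ref{graphs} in the space that contains $A_n$, with $\e_n$ and $\e_{n+1}$ in place of $\e$ and $\delta$. Truncating the resulting pair gives $A_{n+2}$ and $(u_{n+1},\overline u_{n+1})$. We truncate further out each time, so that $A_2\subset A_4\subset\cdots$ and $A_1\subset A_3\subset\cdots$ have dense unions in $U$ and $V$.

For $n\ge1$ and $a\in A_n$, the vector
$$u_{n+2}a-u_na=u_{n+2}(a-u_{n+1}u_na)+(u_{n+2}u_{n+1}-1)u_na$$
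has norm at most $(\e_n+\e_{n+1})\|a\|$. So $(u_{2n})$ and $(u_{2n+1})$ converge pointwise on those unions, and their limits extend to contractions $\tau:U\to V$ and $\sigma:V\to U$. For each $n\ge1$, the corresponding limit is within $r_n$ of $u_n$ on $A_n$. Hence, for even $n\ge0$ and $a\in A_n$,
\begin{equation}\label{inverse}
\|\sigma u_na-a\|\le\|(\sigma-u_{n+1})u_na\|+\|u_{n+1}u_na-a\|\le r_n\|a\|.
\end{equation}
Letting $n\to\infty$ gives $\sigma\tau=1_U$, and the odd indices give $\tau\sigma=1_V$ in the same way. Thus $\tau$ is a surjective isometry. Applying it to \eqref{inverse} with $n=0$ yields $\|u_0-\tau_{|A}\|\le r_0$, whence $\|\tau_{|A}-\imath\|\le r_0+\e_0<\e$.

For the last assertion, take $A$ and $B$ of dimension one; they are $1$-complemented by the Hahn--Banach theorem.
\end{proof}

\begin{cor}\label{universal}
Let $U$ have a skeleton and property {\rm(E)}. Then $U$ is of local a.u.c.d. It contains an isometric $1$-complemented copy of every space with a skeleton, and an isometric copy of every separable space.
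\end{cor}

\begin{proof}
If $X$ has a skeleton, then $U$ is isometric to $\K(X)$ by Theorems \ref{existence} and \ref{unique}. This proves the first two assertions. For the third, take $X=C[0,1]$, which has a monotone basis and contains every separable space isometrically.
\end{proof}

\begin{proposition}\label{many}
Separable spaces of local a.u.c.d. need not be isomorphic.
\end{proposition}

\begin{proof}
We argue as in \cite{cm}. Let $X$ be a separable space without the approximation property \cite{enflo}. Then $\K(X)$ also fails that property, whereas $\K(\R)$ has a skeleton.
\end{proof}

\section{Digression on the commutativity of projections}

There is an intermediate condition between exact commutativity and commutativity on finite sets:
\begin{itemize}
\item[(N)] For every extension problem and every $\e>0$ there are operators $J:G\to E$ and $\overline J:E\to G$, of norm at most $1+\e$, such that each of $\overline JJ-1_G$, $Ji-j$ and $\overline i\,\overline J-\overline j$ has norm at most $\e$.
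\end{itemize}
In \cite{cm} it is presented as equivalent to Definition \ref{original}, and it follows from the definition adopted in \cite{ccm} when $p=1$. The next result shows that no Banach space with a $1$-FDD satisfies either of these alternatives.

\begin{proposition}\label{nonorm}
No nonzero Banach space with a skeleton satisfies {\rm(N)}.
\end{proposition}

\begin{proof}
Dividing $J$ and $\overline J$ by $1+\e$ shows that (N) implies (E). By Theorem \ref{unique}, it is therefore enough to refute (N) in $E=\K(\R)$, for one choice of the operators $T_n$.

Whenever $G_m=\R$, include the last coordinate functional of $D_m$ among the $T_n$ with $n\in N_m$. There are then indices $0=n_0<n_1<\cdots$ with $G_{n_k}=\R$ for which the equation \eqref{rule} at $n_{k+1}$ reads $x_{n_{k+1}}=x_{n_k}$. If $x\in E_{n_k}$, then $x_{n_l}=x_{n_k}$ for all $l\ge k$. So $x^*(x)=\lim_kx_{n_k}$ defines a norm one functional on $E$, which takes the value $1$ at a unit vector $e\in E_0$.

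For $k\ge1$, identify $E_{n_k}$ with $D_{n_k-1}\oplus_\infty\R$. The restriction of $x^*$ is then the element $(0,1)$ of $D_{n_k-1}^*\oplus_1\R$. Hence $\max_\pm\|x^*\pm y^*\|\ge1+\|y^*_{|E_{n_k}}\|$ for every $y^*\in E^*$. Letting $k\to\infty$, we get
$$\max_\pm\|x^*\pm y^*\|\ge1+\|y^*\|.$$

Suppose that $J$ and $\overline J=(w^*,y^*)$ satisfy (N) for the problem \eqref{test} defined by this $e$ and $x^*$. Then $\|w^*\pm y^*\|\le1+\e$ and $\|w^*-x^*\|\le\e$, so $\|y^*\|\le2\e$. Consequently
$$1-\e\le y^*(J(0,1))\le2\e(1+\e),$$
which is false for $\e=1/4$.
\end{proof}

\section{Open ends}

Two questions remain about spaces without a skeleton.
\begin{enumerate}
\item Does some nonzero separable space satisfy (N)? If so, is every space with separable dual $1$-complemented in such a space? The construction of \cite{cm} does not achieve this, since it produces a space with a skeleton when it starts from one \cite[Lemma 5.2]{cm}.
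\item Does (E) imply local a.u.c.d. for every separable space?
\end{enumerate}

\section{Appendix: Basic facts}

\subsection{Skeletons}\label{appskel}
The partial sum projections of a $1$-FDD form a skeleton. The ranges $Y_k$ of a skeleton are finite dimensional, have dense union, and each is $1$-complemented in the next; a chain of this kind is what \cite{cm} calls a skeleton. Given such a chain, compose the projections $Y_{l+1}\to Y_l$ and extend by density. This gives contractive projections $R_k$ onto $Y_k$ with $R_kR_l=R_{\min\{k,l\}}$ that converge pointwise to the identity, that is, a $1$-FDD.

\subsection{A countable dense family of spaces}\label{appdense}
Let $\mathfrak H$ consist of the spaces $\R^d$ whose norm is the maximum of the absolute values of finitely many linear forms with rational coefficients. This family is countable and contains $\R$. Let $G=(\R^d,\|\cdot\|)$ and $0<\delta<1$. A sufficiently fine finite net of rational forms in the open unit ball of $G^*$ defines a space $H=(\R^d,|\cdot|)\in\mathfrak H$ with $(1-\delta)\|g\|\le|g|\le\|g\|$. Then $\alpha g=g$ and $\overline\alpha g=(1-\delta)g$ form a pair $G\lr H$ of defect at most $\delta$.

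\subsection{Countable dense sets of contractions}\label{appsep}
Let $D$ be separable and $H$ finite dimensional. Evaluation on a dense sequence of $D$ identifies the contractions $D\to H$ with a subset of the separable metrizable space $H^{\N}$, so they contain a countable subset that is dense for convergence on that sequence. For contractions, convergence on a dense set implies uniform convergence on compact sets.

\begin{thebibliography}{99}

\bibitem{bd} J. Bourgain and F. Delbaen, \emph{A class of special $\mathcal L_\infty$ spaces}, Acta Math. 145 (1980), 155--176.

\bibitem{ccm} F. Cabello S\'anchez, J.M.F. Castillo and Y. Moreno, \emph{On the bounded approximation property on subspaces of $\ell_p$ when $0<p<1$ and related issues}, arXiv:1808.03169.

\bibitem{cm} J.M.F. Castillo and Y. Moreno, \emph{Banach spaces of almost universal complemented disposition}, arXiv:1708.02431. Numbered references are to the arXiv text.

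\bibitem{enflo} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. 130 (1973), 309--317.

\bibitem{garb} J. Garbuli\'nska, \emph{Isometric uniqueness of a complementably universal Banach space for Schauder decompositions}, Banach J. Math. Anal. 8 (2014), 211--220; arXiv:1211.2211.

\bibitem{gurariy} V.I. Gurariy, \emph{Spaces of universal placement, isotropic spaces and a problem of Mazur on rotations of Banach spaces}, Sibirsk. Mat. Zh. 7 (1966), 1002--1013.

\bibitem{kadec} M.I. Kadec, \emph{On complementably universal Banach spaces}, Studia Math. 40 (1971), 85--89.

\bibitem{ks} W. Kubi\'s and S. Solecki, \emph{A proof of uniqueness of the Gurari\u{\i} space}, Israel J. Math. 195 (2013), 449--456.

\bibitem{ll} A.J. Lazar and J. Lindenstrauss, \emph{Banach spaces whose duals are $L_1$ spaces and their representing matrices}, Acta Math. 126 (1971), 165--193.

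\bibitem{lupini} M. Lupini, \emph{Fra\"iss\'e limits in functional analysis}, arXiv:1510.05188.

\bibitem{lusky} W. Lusky, \emph{The Gurarij spaces are unique}, Arch. Math. 27 (1976), 627--635.

\bibitem{pel} A. Pe\l czy\'nski, \emph{Universal bases}, Studia Math. 32 (1969), 247--268.

\bibitem{pw} A. Pe\l czy\'nski and P. Wojtaszczyk, \emph{Banach spaces with finite dimensional expansions of identity and universal bases of finite dimensional subspaces}, Studia Math. 40 (1971), 91--108.

\bibitem{pisier} G. Pisier, \emph{Operator spaces with the WEP, the OLLP and the Gurarii property}, arXiv:2104.05008.

\bibitem{zisi} D. Zisimopoulou, \emph{Bourgain--Delbaen $\mathcal L^\infty$-sums of Banach spaces}, arXiv:1402.6564.

\end{thebibliography}

\end{document}
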